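\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\val}{val}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\frO}{\mathfrak{O}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frm}{\mathfrak{m}}
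\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hatOm}{\widehat{\Omega}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{Stable localising subcategories of smooth mod-$p$ representations of split $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split connected reductive group, not a torus, over a finite extension $\frF$ of $\Qp$. We show that if $\frF\neq\Qp$, then a non-zero injective object in a block of the category of smooth mod-$p$ representations of $G$ has every compactly induced weight in that block as a subquotient. Hence the only stable localising subcategories are the products of blocks, and no non-zero injective object is locally admissible. For $G=\SL_2(\Qp)$ and every prime $p$, we show that the stable localising subcategories correspond bijectively to the specialisation-closed subsets of a curve whose connected components are chains of projective lines. This gives a complete classification for $\SL_2$ over every $p$-adic field.
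\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $G$ be a $p$-adic reductive group, let $k$ be a field of characteristic $p$, and write $\Mod_k(G)$ for the category of smooth representations of $G$ over $k$. The centre of this category sees nothing but the centre of $G$ (\cite{AS1}, see also \cite{Dot}). As a substitute, Ardakov and Schneider \cite{AS2} introduced the sheaf $\cL\mapsto Z(\Mod_k(G)/\cL)$ on the site of stable localising subcategories. Here a full subcategory is \emph{localising} if it is closed under subobjects, quotients, extensions and direct sums, and \emph{stable} if it is also closed under essential extensions. How much this sheaf records depends on how many such subcategories there are.

In \cite{AS3} they treated $G=\SL_2(\Qp)$ for $p\geq5$. From the pro-$p$ Iwahori $\Ext$-algebra they obtained a curve $\Xi/\cR$, consisting of two chains of projective lines, and they attached a stable localising subcategory to each intersection of open subsets of this curve. Two questions remain. Are these all the stable localising subcategories? And what happens for other primes, fields and groups? The method of \cite{AS3} requires a locally noetherian category and a pro-$p$ Iwahori subgroup of finite cohomological dimension, and these requirements fail in general.

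\subsection{Main results}
Let $\frF$ be a finite extension of $\Qp$ with ring of integers $\frO$ and residue field $\Fq$, and suppose that $k$ contains $\Fq$. Let $\mathbf G$ be a split connected reductive group over $\frO$ which is not a torus, and put $G=\mathbf G(\frF)$ and $K=\mathbf G(\frO)$. A \emph{weight} is an irreducible smooth $k$-representation of $K$. Let $C$ be the group of $\Fq$-points of the centre of $\mathbf G$, embedded in the centre of $G$ by Teichm\"uller lifts. Its order is prime to $p$, so
\[ \Mod_k(G)=\prod_{\eps:C\to k^\times}\Mod_k^\eps(G), \]
where $C$ acts by $\eps$ on the objects of $\Mod_k^\eps(G)$. We call these factors the \emph{blocks}. Our first main result is about injective objects.

\begin{theorem}[Thm. \ref{thm:inj}]\label{thm:A}
Suppose that $\frF\neq\Qp$, and let $E$ be a non-zero injective object of $\Mod^\eps_k(G)$. Then $\ind_K^G\sigma$ is a subquotient of $E$ for every weight $\sigma$ on which $C$ acts by $\eps$.
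\end{theorem}

There is no restriction on $p$, on the ramification of $\frF$, or on the rank of $G$.

\begin{corollary}\label{cor:A}
Suppose that $\frF\neq\Qp$.
\begin{itemize}
\item[a)] The stable localising subcategories of $\Mod_k(G)$ are exactly the products of blocks.
\item[b)] If $E,E'$ are non-zero injective objects in the same block, then $\Hom_G(E,E')\neq0$, and every irreducible object of that block is a subquotient of $E$.
\item[c)] No non-zero injective object of $\Mod_k(G)$ is locally admissible.
\end{itemize}
\end{corollary}
\begin{proof}
Every non-zero smooth representation contains a weight $\sigma$, and therefore a non-zero quotient of $\ind_K^G\sigma$.

a) Products of blocks are clearly stable. Let $\cL$ be a stable localising subcategory which contains a non-zero object of $\Mod_k^\eps(G)$. It contains the injective hull of this object, and hence every $\ind_K^G\sigma$ in the block. For $V$ in the block, the quotient of $V$ by its largest subobject in $\cL$ has no non-zero subobject in $\cL$, so it is zero.

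b) The second claim is immediate. For the first, a non-zero map $\ind_K^G\sigma\to E'$ gives a non-zero map from a subobject of $E$ to $E'$, which extends to $E$.

c) Local admissibility passes to subquotients, whereas $\ind_K^G\sigma$ is finitely generated and not admissible.
\end{proof}

So for these groups the sheaf of \cite{AS2} contains no more information than the centre of $\Mod_k(G)$. For $\SL_2(\Qp)$ the answer is very different. In \S\ref{sec:curve} we glue $p-1$ affine lines to a space $X$, and attach a localising subcategory $\cL_S$ to each specialisation-closed subset $S$ of $X$. Our second main result is the following.

\begin{theorem}[Thm. \ref{thm:stable}, Thm. \ref{thm:converse}]\label{thm:B}
Let $p$ be any prime and let $k$ be any field of characteristic $p$. Then $S\mapsto\cL_S$ is a bijection from the set of specialisation-closed subsets of $X$ to the set of stable localising subcategories of $\Mod_k(\SL_2(\Qp))$.
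\end{theorem}

\begin{example}
Let $G=\SL_2(\frF)$. If $\frF\neq\Qp$, there are four stable localising subcategories when $p$ is odd and two when $p=2$. If $\frF=\Qp$, then $X$ is one projective line for $p=2$, two disjoint projective lines for $p=3$, and the space underlying $\Xi/\cR$ for $p\geq5$.
\end{example}

For $p\geq 5$, the stability assertion in Thm. \ref{thm:B} is due to Ardakov and Schneider (\cite{AS3} Prop. 3.7.4). What is new is that the list is complete, and that $p=2,3$ are included. Our proof does not use the $\Ext$-algebra. For extensions involving supersingular representations it relies on Pa\v{s}k\=unas \cite{Pas3}.

Thm. \ref{thm:A} is proved in three steps. In rank one, the assumption $\frF\neq\Qp$ forces a Hecke operator to act nilpotently on a localised first cohomology group. It follows that the representations $\ind_K^G\sigma$ in a block are subquotients of each other, so all of them map non-trivially to $E$. Next, the same nilpotence yields an infinite chain of subrepresentations, each step essential in the remaining quotient, such that the quotient by the union is still large. Parabolic induction carries this chain to $G$. Finally, we build a map to $E$ step by step along the chain, with kernel contained in the union.

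Dotto, Emerton and Gee \cite{DEG1} localise the representations of $\GL_2(\Qp)$, $p\geq5$, with fixed central character over a chain of projective lines, and they use this in their categorical Langlands correspondence \cite{DEG2}. In the introduction to \cite{DEG1} they expect their results to extend to $p=2,3$, but not to $\GL_2(\frF)$ with $\frF\neq\Qp$. Thm. \ref{thm:B} and Cor. \ref{cor:A} prove statements of both kinds in the framework of \cite{AS2}. Schneider and Sorensen \cite{SS} deduce from \cite{AS1} that the blocks are indecomposable, and Cor. \ref{cor:A}.a is a much stronger form of this. Cor. \ref{cor:A}.c contrasts with the stability of the locally admissible representations of $\GL_2(\Qp)$ with fixed central character and of $\SL_2(\Qp)$ (\cite{Pas2} Prop. 5.16, \cite{Koz}, \cite{AS3}).

Our rank one arguments build on Emerton's study of modules over a skew polynomial ring \cite{Eme1}, as used by Schraen \cite{Sch} and Wu \cite{Wu} to show that supersingular representations of $\GL_2(\frF)$ are not finitely presented for $\frF\neq\Qp$. That proper quotients of $\ind_K^G\sigma$ can have many invariants is known from these papers and from \cite{Hen} and \cite{FLLMR}. The functors $J^i$ below are variants of those in \cite{Eme2} and \cite{Hey}.

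We do not settle the case of groups of semisimple rank at least two over $\Qp$. There the rank one Levi subgroups do not have the nilpotence property on which our method rests.

\section{Basic facts about the category $\Mod_k(G)$}

\subsection{The set-up}
\subsubsection{Groups}
We keep the notation of the introduction. Let $\varpi$ be a uniformiser of $\frF$, let $d=[\frF:\Qp]$ and write $q=p^f$. Fix a split maximal torus $\mathbf T$ and opposite Borel subgroups $\mathbf B=\mathbf T\mathbf N$ and $\mathbf B^-=\mathbf T\mathbf N^-$. For a subgroup scheme $\mathbf Y$ we write $Y=\mathbf Y(\frF)$ and $Y_0=\mathbf Y(\frO)$, and $Y_m$ is the kernel of reduction modulo $\varpi^m$ on $Y_0$. The pro-$p$ Iwahori subgroup is $I=N_0T_1N_1^-$. We have $T_0=\Omega\times T_1$ with $\Omega\cong\mathbf T(\Fq)$, and we put $\hatOm=\Hom(\Omega,k^\times)$. Each root defines an element of $\hatOm$, and $C$ is the intersection of the kernels of the simple roots on $\Omega$.

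We embed $\Lambda=X_*(\mathbf T)$ in $T$ by evaluation at $\varpi$. Let $\Lambda^+$ be the monoid of dominant elements, and let $B^+$ be the monoid $N_0T_0\Lambda^+$. Fix a strictly dominant $\lambda\in\Lambda^+$.

\subsubsection{Weights}
We use two standard facts; see \cite{Her} Lemma 2.3 and \cite{CL} Thm. 7.1.
\begin{itemize}
\item[\textbf{(W1)}] For a weight $\sigma$, the space $\sigma^{N_0}$ is a line $kv_\sigma$, on which $\Omega$ acts by a character $\mu_\sigma$. For a standard parabolic subgroup $MN'$, the map $\sigma^{N'_0}\to\sigma_{N'^-_0}$ is an isomorphism of irreducible $M_0$-representations.
\item[\textbf{(W2)}] For each $\mu\in\hatOm$ there is a weight $\sigma_\mu$ with the following property. If $w$ is a vector in a $K$-representation which is fixed by $N_1T_1N_0^-$ and on which $\Omega$ acts by $\mu$, then $\sum_{u\in N_0/N_1}uw$ is either zero or the highest weight vector of a copy of $\sigma_\mu$.
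\end{itemize}
The weight $\sigma_\mu$ has character $\mu$, and its highest weight line has stabiliser $\mathbf B(\Fq)$ in $\mathbf G(\Fq)$. We write
\[ P_\sigma:=\ind_K^G\sigma,\qquad P_\mu:=P_{\sigma_\mu},\qquad v_\mu:=v_{\sigma_\mu}. \]

\subsubsection{Subgroups of rank one}
For a simple root $\alpha$, let $M_\alpha$ be the corresponding Levi subgroup, and let $G_\alpha$ be the subgroup generated by $T_0$ and the root groups $N_{\pm\alpha}$. It is open and normal in $M_\alpha$ and contains $K\cap M_\alpha$. Everything up to Prop. \ref{prop:U} also applies to $G_\alpha$, with the same proofs, once $K,N,T,\Lambda$ are replaced by $K\cap M_\alpha$, $N_\alpha$, $T\cap G_\alpha$, $\bZ\alpha^\vee$. The objects defined in this way for $G_\alpha$ carry a superscript $\alpha$.

\subsection{Compact induction}
For $V$ in $\Mod_k(G)$, the Hecke operators
\[ h_\nu v:=\sum_{u\in N_0/\nu N_0\nu^{-1}}u\nu v\qquad(\nu\in\Lambda^+) \]
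make $V^{N_0}$ a module over the domain $k[\Lambda^+]$, and they commute with $T_0$. A vector in $V^{N_0}$ is \emph{generic} if its annihilator in $k[\Lambda^+]$ is zero. We put
\[ \cJ^0(V):=V^{N_0}\otimes_{k[\Lambda^+]}\operatorname{Frac}k[\Lambda^+]. \]
This is a left exact functor to smooth representations of $T_0$.

\begin{lemma}\label{lem:uniform}
Let $P=P_{\sigma_1}\oplus\dots\oplus P_{\sigma_n}$.
\begin{itemize}
\item[a)] The vectors $v_{\sigma_i}$ are linearly independent over $k[\Lambda^+]$, and every non-zero subrepresentation of $P$ meets $\bigoplus_ik[\Lambda^+]v_{\sigma_i}$.
\item[b)] A $G$-map $P\to V$ is injective if the images of the $v_{\sigma_i}$ are linearly independent over $k[\Lambda^+]$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $G=BK$, we have $P_\sigma=\ind_{B_0}^B\sigma$ as a $B$-representation. It contains
\begin{equation}\label{eq:Pplus}
P_\sigma^+:=k[B^+]\sigma=\bigoplus_{\nu\in\Lambda^+}\ind_{\nu N_0\nu^{-1}}^{N_0}(\nu\sigma),
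\end{equation}
and $(P_\sigma^+)^{N_0}$ has the basis $(h_\nu v_\sigma)_{\nu\in\Lambda^+}$. A high power of $\lambda$ moves any given vector of $P$ into $\bigoplus_iP_{\sigma_i}^+$, and a non-zero smooth $N_0$-representation has non-zero invariants. This gives a), and b) follows by applying a) to the kernel.
\end{proof}

The next lemma is close to an argument of Pa\v{s}k\=unas \cite{Pas1} for $\GL_2$.

\begin{lemma}\label{lem:embed}
Let $V$ be in $\Mod_k(G)$ and let $\mu\in\hatOm$.
\begin{itemize}
\item[a)] Suppose that $\Omega$ acts by $\mu$ on $v\in V^{N_0T_1}$. For large $n$, the vector $h_\lambda^nv$ is zero or the highest weight vector of a copy of $\sigma_\mu$. If $v$ is fixed by $I$, we may take $n=1$.
\item[b)] If $\mu$ occurs in $\cJ^0(V)$, then $V$ contains a copy of $P_\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
a) The vector $v$ is fixed by $N_0T_1N_m^-$ for some $m\geq1$. For $n\geq m$, the vector $\lambda^nv$ is then fixed by the subgroup $(\lambda^nN_0\lambda^{-n})T_1N_0^-$ of $N_1T_1N_0^-$. Its trace to the larger group is $w=\sum_{u\in N_1/\lambda^nN_0\lambda^{-n}}u\lambda^nv$, and $h_\lambda^nv=\sum_{u\in N_0/N_1}uw$. Now apply \textbf{(W2)}.

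b) The $\mu$-eigenspace of $\cJ^0(V)$ has non-zero invariants under the pro-$p$ group $T_1$. So there is a generic $v$ as in a). The resulting map $P_\mu\to V$ is injective by Lemma \ref{lem:uniform}.b.
\end{proof}

\subsection{Parabolic induction}
Let $Q=MN'$ be a standard parabolic subgroup, with opposite $Q^-=MN'^-$. Let $\xi$ be the sum of the roots in $N'$. It extends to a character of $M$, and we put $\deg:=\val\circ\,\xi:M\to\bZ$. We call a smooth $M$-representation $\tau$ \emph{graded} if $\tau=\bigoplus_{j\in\bZ}\tau_j$ with $m\tau_j\subseteq\tau_{j+\deg m}$ for all $m\in M$.

For $x\in\tau$, let $\phi_x\in\Ind_{Q^-}^G\tau$ be the function supported on $Q^-N'_0$ with value $x$ on $N'_0$. If $m\in M$ satisfies $mN'_0m^{-1}\subseteq N'_0$, then
\begin{equation}\label{eq:phi}
\sum_{u\in N'_0/mN'_0m^{-1}}um\,\phi_x=\phi_{mx}.
\end{equation}
Fix $z\in\Lambda^+$ which is central in $M$ and pairs positively with all roots in $N'$.

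\begin{lemma}\label{lem:bigcell}
Let $\tau$ be graded and let $\sigma\subseteq\Ind_{Q^-}^G\tau$ be a weight. Then $h_zv_\sigma=\phi_x$ for some $x\neq0$.
\end{lemma}
\begin{proof}
Write $\phi=v_\sigma$. The function $h_z\phi$ is the trace of $z\phi$ from $I\cap zIz^{-1}$ to $I$, so it is fixed by $I$. The group $G$ is the union of the sets $Q^-wI$, with $w\in K$ representing elements of the Weyl group. Suppose that $w\notin M$. Then $z$ and $w^{-1}(z)$ are distinct conjugates, so they do not lie in a common closed chamber. Hence there is a root $\gamma$ in $N'$ such that $w\gamma$ is a root in $N'^-$. The pro-$p$ group $N_{\gamma,0}$ acts on $N'_0/zN'_0z^{-1}$ without fixed points, because $zN'_0z^{-1}\subseteq N'_1$. The function $u\mapsto\phi(wuz)$ is constant on its orbits, so $(h_z\phi)(w)=0$. Thus $h_z\phi$ is supported on $Q^-I=Q^-N'_0$, and it equals $\phi_x$ with
\[ x=z\sum_{y\in z^{-1}N'_0z/N'_0}\phi(y). \]

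Let $j$ be the largest degree which occurs in a value $\psi(1)$ with $\psi\in\sigma$. Taking the degree $j$ component of $\psi(1)$ defines a non-zero $M_0$-map $\sigma_{N'^-_0}\to\tau_j$. By \textbf{(W1)}, the degree $j$ component of $\phi(1)$ is non-zero. It remains to show that $\phi(y)$ has only components of degree less than $j$ when $y\in N'\setminus N'_0$.

Write $y=nm\kappa$ with $n\in N'^-$, $m\in M$ and $\kappa\in K$. Then $\phi(y)=m\cdot(\kappa\phi)(1)$, so it suffices to see that $\deg m<0$. Let $s\in\frO[\mathbf G]$ be the highest matrix coefficient of the Weyl module of highest weight $\xi$. It satisfies $s(1)=1$ and $s(nmgu)=\xi(m)s(g)$ for $u\in N'$, and its non-vanishing locus in the special fibre is $\mathbf Q^-\mathbf N'$. From $1=s(y)=\xi(m)s(\kappa)$ we get $\deg m\leq0$. Equality would give $\kappa\in Q^-_0N'_0$, and then $y\in N'_0$.
\end{proof}

For $\mu\in\hatOm$, let
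\[ U_\mu:=\Ind_{B^-}^G\ind_{T_0}^T\mu \]
be the universal principal series. Let $\vartheta$ be the automorphism of $U_\mu$ given by the action of $\lambda$ on $\ind_{T_0}^T\mu$. The next result is known (\cite{BL}, \cite{Her}, \cite{HV}). We include the short proof.

\begin{proposition}\label{prop:U}
Let $\mu\in\hatOm$.
\begin{itemize}
\item[a)] There is an embedding $P_\mu\subseteq U_\mu$ such that $\vartheta v_\mu=h_\lambda v_\mu$ and $U_\mu=\bigcup_n\vartheta^{-n}P_\mu$.
\item[b)] Every non-zero subrepresentation of $U_\mu$ contains a copy of $P_\mu$.
\item[c)] If $\mu_\sigma=\mu$, then each of $P_\sigma$ and $P_\mu$ embeds in the other.
\end{itemize}
\end{proposition}
\begin{proof}
a) Let $x$ be the standard generator of $\ind_{T_0}^T\mu$. By \eqref{eq:phi}, every $\phi_y$ with $y\neq0$ is generic, and $\phi_x=h_\lambda\phi_{\lambda^{-1}x}$. By Lemmas \ref{lem:embed}.a and \ref{lem:uniform}.b, there is an embedding with $v_\mu\mapsto\phi_x$. The union in question contains all the $\phi_y$. These generate the functions supported on the big cell under $B$, and hence $U_\mu$ under $G$.

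b) This follows from a) and Lemmas \ref{lem:uniform}.a and \ref{lem:embed}.b.

c) Lemma \ref{lem:embed}.b embeds $P_\mu$ in $P_\sigma$. By \textbf{(W1)} and Frobenius reciprocity, $\sigma$ embeds in $U_\mu$. There $v_\sigma$ is generic by Lemma \ref{lem:bigcell}, so $P_\sigma$ embeds in $U_\mu$. Being finitely generated, its image lies in some $\vartheta^{-n}P_\mu\cong P_\mu$.
\end{proof}

\begin{definition}
A representation is \emph{pure} if each of its non-zero subrepresentations contains a copy of some $P_\mu$.
\end{definition}

By Zorn's lemma and Prop. \ref{prop:U}.b, a representation is pure if and only if it is an essential extension of a direct sum of representations $P_\mu$.

Now let $\alpha$ be a simple root, take $M=M_\alpha$, and define
\[ \cI:\Mod_k(G_\alpha)\longrightarrow\Mod_k(G),\qquad \cI(\tau):=\Ind_{Q^-}^G\ind_{G_\alpha}^M\tau. \]
This functor is exact, commutes with direct sums and filtered unions, and preserves the action of $C$. Since $M=(B^-\cap M)G_\alpha$, transitivity of induction gives $\cI(U^\alpha_\mu)\cong U_\mu$. In particular
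\begin{equation}\label{eq:sandwich}
P_\mu\hookrightarrow\cI(P_\mu^\alpha)\hookrightarrow U_\mu .
\end{equation}

\begin{proposition}\label{prop:I}
The functor $\cI$ preserves essential extensions and pure representations.
\end{proposition}
\begin{proof}
Let $\tau'\subseteq\tau$ be essential. The restriction of $\ind_{G_\alpha}^M\tau$ to $G_\alpha$ is a direct sum of conjugates of $\tau$, so $\ind_{G_\alpha}^M\tau'$ is essential in it. It is also graded, because $\deg$ vanishes on $G_\alpha$. Let $W\subseteq\cI(\tau)$ be a non-zero subrepresentation and put
\[ A:=\{x\in\ind_{G_\alpha}^M\tau:\ \phi_{z^nx}\in W\text{ for all large }n\}. \]
By \eqref{eq:phi} this is an $M$-subrepresentation, and by Lemma \ref{lem:bigcell} it is non-zero. So it meets $\ind_{G_\alpha}^M\tau'$, and therefore $W$ meets $\cI(\tau')$. The claim about purity now follows from \eqref{eq:sandwich} and Prop. \ref{prop:U}.b.
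\end{proof}

\section{Groups of rank one}\label{sec:rankone}

In this section we work with one group $G_\alpha$ and omit the superscript $\alpha$. We identify $N$ with $\frF$, put $t=\alpha^\vee(\varpi)$ and $h=h_t$, and take $\lambda=t$. Thus $t$ acts on $N$ as multiplication by $\varpi^2$.

\subsection{The functors $J^i$}\label{sec:J}
If $V$ is a smooth $B^+$-module, then $h$ acts on $H^i(N_0,V)$, as conjugation by $t$ followed by corestriction from $tN_0t^{-1}$. Put
\[ J^i(V):=H^i(N_0,V)[h^{-1}],\qquad \cJ^i(V):=H^i(N_0,V)\otimes_{k[h]}k(h). \]
These are $\delta$-functors with an action of $T_0$, and they commute with filtered colimits. A cocycle takes only finitely many values, so they vanish on modules on which $t$ is locally nilpotent. This applies to $P_\sigma/P_\sigma^+$. Hence \eqref{eq:Pplus} and Shapiro's lemma give
\begin{equation}\label{eq:JP}
J^i(P_\sigma)=H^i(N_0,\sigma)\otimes_kk[h,h^{-1}].
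\end{equation}

\textbf{For the rest of \S\ref{sec:rankone} we assume that $d\geq2$.}

\begin{lemma}\label{lem:nilp}
There is an integer $m$ such that $\vartheta^m$ kills $\cJ^1(P_\mu)$ for all $\mu\in\hatOm$.
\end{lemma}
\begin{proof}
By \eqref{eq:JP}, the $k(h)$-vector space $\cJ^1(P_\mu)$ has finite dimension. By Prop. \ref{prop:U}.a, inverting $\vartheta$ on it gives $\cJ^1(U_\mu)$. So it is enough to prove that $\cJ^1(U_\mu)=0$.

The functions supported on the big cell form an $N_0$-acyclic $B$-subrepresentation of $U_\mu$, and $N$ acts trivially on the quotient. For trivial coefficients, the corestriction from $\varpi^{2n}\frO$ to $\frO$ in degree one is composition with the transfer $\frO\to\varpi^{2n}\frO$, which is multiplication by $q^{2n}$. As $d\geq2$, we have $q^{2n}\frO=\varpi^{2nd}\frO\subseteq p\varpi^{2n}\frO$ for large $n$. So $h^n$ kills the first cohomology of the quotient.
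\end{proof}

\subsection{Small representations}
A smooth $N_0$-representation is admissible if its space of invariants has finite dimension. Equivalently, its dual is finitely generated over the noetherian ring $k[[N_0]]$. So admissibility passes to subquotients and extensions.

\begin{definition}
A representation $V$ is \emph{small} if $k[B^+]b$ is an admissible $N_0$-representation for every $b\in V$.
\end{definition}

Subquotients and sums of small representations are small, and a small representation has no generic vector. The following partial converse uses the finiteness arguments of \cite{Eme1} and \cite{Sch}.

\begin{lemma}\label{lem:small}
Let $Y$ be a finitely generated subrepresentation of $P=P_\mu$. Then $\cJ^0(P/Y)$ has finite dimension, and every subrepresentation of $P/Y$ without generic vectors is small.
\end{lemma}
\begin{proof}
By the Iwasawa decomposition, $Y$ is finitely generated over $B$. So there is a finite dimensional $B_0$-stable subspace $D_0\subseteq P^+$ such that $Y^+:=k[B^+]D_0$ satisfies $Y=\bigcup_nt^{-n}Y^+$. Then $t$ is locally nilpotent on the kernel and the cokernel of $P^+/Y^+\to P/Y$.

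We claim that $H^1(N_0,Y^+)$ is finitely generated over $k[h]$. For a $B_0$-stable subspace $D\subseteq P^+$, put $D^\sharp:=k[N_0]tD$. By \eqref{eq:Pplus} we have $D^\sharp=\ind_{tN_0t^{-1}}^{N_0}(tD)$. Define $D_{n+1}:=D_0+D_n^\sharp$. These spaces have finite dimension, and they increase to $Y^+$. The quotient $\overline Y:=Y^+/(Y^+)^\sharp$ has finite dimension as well. For large $n$ we have $D_0\cap(Y^+)^\sharp=D_0\cap D_n^\sharp$, and then
\[ 0\to D_n^\sharp\to D_{n+1}\to\overline Y\to0 \]
is exact. Let $H_n$ be the image of $H^1(N_0,D_n)$ in $H^1(N_0,Y^+)$. By Shapiro's lemma, the image of $H^1(N_0,D_n^\sharp)$ is $hH_n$. The images of the groups $H^1(N_0,D_n)$ in the finite dimensional space $H^1(N_0,\overline Y)$ eventually stabilise. So there is an $n_0$ with $H_{n+1}\subseteq H_{n_0}+hH_n$ for all $n\geq n_0$. Hence $H_{n_0}$ generates, which proves the claim.

Since $(P^+)^{N_0}=k[h]v_\mu$, it follows that $(P^+/Y^+)^{N_0}$ is finitely generated over $k[h]$. This gives the first assertion.

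Now suppose that $k[B^+]b$ is not admissible for some $b\in P/Y$. The submodule $k[B^+]t^nb$ has finite codimension, so we may assume that $b$ is the image of some $b'\in P^+/Y^+$. Then $k[B^+]b'$ is not admissible. Its $N_0$-invariants form a finitely generated $k[h]$-module of infinite dimension, so they contain a non-torsion vector. The image of this vector in $k[B^+]b$ is generic, because $h$ is locally nilpotent on the invariants of the kernel of $P^+/Y^+\to P/Y$.
\end{proof}

\subsection{Subquotients of compact inductions}
Let $\mu\in\hatOm$. For each integer $r\in[0,q-1]$ such that $\mu(\alpha^\vee(a))=a^r$ on $\Fq^\times$, there is a weight $\sigma(\mu,r)$ with character $\mu$ whose pullback to $\SL_2(\Fq)$ is $\bigotimes_j(\Sym^{r_j}k^2)^{\mathrm{Fr}^j}$. Here $r=\sum_{j=0}^{f-1}r_jp^j$ is the expansion in base $p$. Every weight has this form.

\begin{lemma}\label{lem:H1}
Let $\sigma=\sigma(\mu,r)$.
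\begin{itemize}
\item[a)] If $\frF/\Qp$ is ramified, then $\mu\alpha^{-1}$ occurs in $H^1(N_0,\sigma)$.
\item[b)] If $\frF/\Qp$ is unramified, then $\mu\alpha^{-(r_j+1)p^j}$ occurs in $H^1(N_0,\sigma)$ for each $j$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Here $\frO/\varpi^2=\Fq[\varpi]/\varpi^2$. The cocycle $a+b\varpi\mapsto bv_\sigma$ has character $\mu\alpha^{-1}$. It is non-zero on $N_1$, where all coboundaries vanish.

b) Let $A=k[[N_0]]$, with maximal ideal $\frm$. It is a power series ring in $\Omega$-eigenvectors $X_0,\dots,X_{f-1}$ with characters $\alpha^{p^j}$, chosen so that $[a]-1\equiv\sum_ja^{p^j}X_j$ modulo $\frm^2$ for $a\in\frO$. The dual $\sigma^\vee$ has the same pullback to $\SL_2(\Fq)$ as $\sigma$. Filter it by the total degree in the monomial basis, starting from the lowest weight vector. On the associated graded space, $X_j$ acts as the raising operator of the $j$-th tensor factor. Therefore $\sigma^\vee\cong(A/\mathfrak a)\otimes\mu^{-1}$, where the ideal $\mathfrak a$ is generated by $f$ eigenvectors with initial forms $X_j^{r_j+1}$. These generators are minimal, since $\mathfrak a$ has height $f$. Finally
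\[ H^1(N_0,\sigma)=\Ext^1_A(\sigma^\vee,k)=\Hom_k(\mathfrak a/\frm\mathfrak a,k)\otimes\mu. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:link}
For every $\mu\in\hatOm$ and every $n\in\bZ$, the representation $P_{\mu\alpha^n}$ is a subquotient of $P_\mu$.
\end{proposition}
\begin{proof}
We first show that $P_\nu$ is a subquotient of $P_\mu$ whenever $\nu$ occurs in $H^1(N_0,\sigma)$ for some weight $\sigma$ with character $\mu$. By Prop. \ref{prop:U}.c there are inclusions
\[ P'\subseteq\vartheta^mP_\mu\subseteq P_\mu\subseteq P_\sigma\qquad\text{with }P'\cong P_\sigma. \]
By Lemma \ref{lem:nilp}, the map $\cJ^1(P')\to\cJ^1(P_\sigma)$ is zero. So $\cJ^0(P_\sigma/P')$ surjects onto $\cJ^1(P')$, in which $\nu$ occurs by \eqref{eq:JP}. By Lemma \ref{lem:embed}.b, $P_\nu$ embeds in $P_\sigma/P'$. Since $P_\sigma$ embeds in $P_\mu$, the claim follows.

The order of $\alpha$ in $\hatOm$ is prime to $p$. So it is enough to pass from each $\mu$ to $\mu\alpha^{-1}$, or from each $\mu$ to $\mu\alpha^{-p}$. In the ramified case, Lemma \ref{lem:H1}.a does the former. In the unramified case we have $f\geq2$. We choose $r$ for $\mu$ and use Lemma \ref{lem:H1}.b as follows.
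\begin{itemize}
\item[--] If $r_1=0$, then $j=1$ gives $\mu\alpha^{-p}$.
\item[--] If $r_0=p-1$, then $j=0$ gives $\mu\alpha^{-p}$.
\item[--] Otherwise $r\geq p$ and $r_0\leq p-2$, and $j=0$ gives $\mu'=\mu\alpha^{-(r_0+1)}$. For $\mu'$ we may take $r'=(r-r_0-p)+(p-2-r_0)$, which lies in $[0,q-1]$ and has $r'_0=p-2-r_0$. Using $j=0$ again gives $\mu'\alpha^{-(p-1-r_0)}=\mu\alpha^{-p}$. \qedhere
\end{itemize}
\end{proof}

\subsection{A chain of subrepresentations}

\begin{proposition}\label{prop:chain}
The representation $P=P_\mu$ has subrepresentations $Z_0\subseteq Z_1\subseteq\cdots$, with union $Z$, such that:
\begin{itemize}
\item[a)] $P/Z_n$ is pure and $Z_{n+1}/Z_n$ is essential in it, for every $n$;
\item[b)] $P/Z$ has some $P_\nu$ as a subquotient.
\end{itemize}
\end{proposition}
\begin{proof}
Let $m$ be as in Lemma \ref{lem:nilp} and put $P':=\vartheta^mP$. The inclusion $P'\subseteq P$ induces a bijection on $\cJ^0$ and zero on $\cJ^1$. So the connecting map is an isomorphism
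\begin{equation}\label{eq:delta}
\cJ^0(P/P')\xrightarrow{\ \cong\ }\cJ^1(P'),
\end{equation}
and this space is non-zero by Lemma \ref{lem:H1}.

We construct finitely generated subrepresentations $0=Y_0\subseteq Y_1\subseteq\cdots$ of $P'$ such that
\begin{equation}\label{eq:inv}
\cJ^1(P')\to\cJ^1(P'/Y_n)\quad\text{is injective.}
\end{equation}
Suppose that $Y_n$ is given. By Lemma \ref{lem:small}, $\cJ^0(P'/Y_n)^{T_1}$ has a finite basis, which we may choose to consist of $\Omega$-eigenvectors. By Lemmas \ref{lem:embed}.a and \ref{lem:uniform}.b, this basis gives an embedding $\bigoplus_iP_{\mu_i}\subseteq P'/Y_n$. Define $Y_{n+1}$ by
\[ Y_{n+1}/Y_n:=\bigoplus_i\vartheta^mP_{\mu_i}. \]
Then $\cJ^1(Y_{n+1}/Y_n)\to\cJ^1(P'/Y_n)$ is zero. So $\cJ^1(P'/Y_n)$ injects into $\cJ^1(P'/Y_{n+1})$, and \eqref{eq:inv} persists.

By \eqref{eq:delta} and \eqref{eq:inv}, the connecting map $\cJ^0(P/P')\to\cJ^1(P'/Y_n)$ is injective. Hence $\cJ^0(P'/Y_n)=\cJ^0(P/Y_n)$, and therefore
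\begin{equation}\label{eq:T1}
\cJ^0(Y_{n+1}/Y_n)=\cJ^0(P/Y_n)^{T_1}.
\end{equation}

Let $Z_n/Y_n$ be the largest small subrepresentation of $P/Y_n$. Then $Y_n\subseteq Z_n\subseteq Z_{n+1}$.

a) Let $W\supsetneq Z_n$ be a subrepresentation of $P$. Since $W/Y_n$ is not small, Lemma \ref{lem:small} gives $\cJ^0(W/Y_n)^{T_1}\neq0$. By \eqref{eq:T1} and left exactness, $\cJ^0((W\cap Y_{n+1})/Y_n)\neq0$. So $(W\cap Y_{n+1})/Y_n$ contains some $P_\nu$. This copy is pure, so it meets $Z_n/Y_n$ trivially, and it embeds in $(W\cap Z_{n+1})/Z_n$.

b) As $Y_n\subseteq P'$, the image of each $Z_n$ in $P/P'$ is small. So $(Z+P')/P'$ is small, and $\cJ^0(P/P')\neq0$ injects into $\cJ^0(P/(Z+P'))$. Now apply Lemma \ref{lem:embed}.b.
\end{proof}

\section{Injective objects for $\frF\neq\Qp$}

We return to the group $G$.

\subsection{A diagonal argument}

\begin{proposition}\label{prop:diag}
Let $E$ be an injective object of $\Mod_k(G)$. Let $V$ be a representation of countable dimension, with subrepresentations $V_0\subseteq V_1\subseteq\cdots$. Suppose that for every $n$:
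\begin{itemize}
\item[a)] $V_{n+1}/V_n$ is essential in $V/V_n$, and
\item[b)] $\Hom_G(W,E)$ has infinite dimension for every non-zero subrepresentation $W$ of $V/V_n$.
\end{itemize}
Then there is a $G$-map $\psi:V\to E$ whose kernel is contained in $V_\infty:=\bigcup_nV_n$.
\end{proposition}
\begin{proof}
Write $V$ as an increasing union of finite dimensional subspaces $D_n$. Starting from $\psi_0=0$, we construct $G$-maps $\psi_n:V\to E$ such that $\psi_{n+1}=\psi_n$ on $V_n$, and
\begin{equation}\label{eq:hit}
\psi_{n+1}(k[G]b\cap V_{n+1})\neq0\qquad\text{for all }b\in D_n\setminus V_n.
\end{equation}

Suppose that $\psi_n$ is given. By a) and Lemma \ref{lem:finite}, there is a finite dimensional subspace $D\subseteq V_{n+1}$ such that $k[G]b\cap D\not\subseteq V_n$ for all $b\in D_n\setminus V_n$. Let $\overline D$ be its image in $V/V_n$. For non-zero $c\in\overline D$, consider the evaluation map $\Hom_G(V/V_n,E)\to E$ at $c$. Since $E$ is injective, its image is isomorphic to $\Hom_G(k[G]c,E)$. So it has infinite rank by b). By Lemma \ref{lem:amitsur}, there is a $G$-map $\eta:V/V_n\to E$ which is injective on $\overline D$ and satisfies $\eta(\overline D)\cap\psi_n(D)=0$. Then $\psi_{n+1}:=\psi_n+\eta$ vanishes at no point of $D\setminus V_n$, which gives \eqref{eq:hit}.

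The restrictions $\psi_n|_{V_n}$ define a $G$-map $V_\infty\to E$. Extend it to $\psi:V\to E$. If $b\notin V_\infty$, then $b\in D_n\setminus V_n$ for some $n$. By \eqref{eq:hit} we have $\psi(k[G]b)\neq0$, so $\psi(b)\neq0$.
\end{proof}

\subsection{Subquotients of injective objects}
\textbf{In this subsection we assume that $\frF\neq\Qp$.}

\begin{proposition}\label{prop:all}
If $C$ acts on the weights $\sigma$ and $\sigma'$ by the same character, then $P_{\sigma'}$ is a subquotient of $P_\sigma$.
\end{proposition}
\begin{proof}
Let $\mu\in\hatOm$ and let $\alpha$ be a simple root. By Prop. \ref{prop:link} and the exactness of $\cI$, the representation $\cI(P^\alpha_{\mu\alpha})$ is a subquotient of $\cI(P^\alpha_\mu)$. By \eqref{eq:sandwich}, $P_{\mu\alpha}$ is then a subquotient of $U_\mu$. Being finitely generated, it is a subquotient of some $\vartheta^{-n}P_\mu\cong P_\mu$. The simple roots generate the finite group of characters of $\Omega/C$. Hence $P_\nu$ is a subquotient of $P_\mu$ whenever $\nu|_C=\mu|_C$. We conclude by Prop. \ref{prop:U}.c.
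\end{proof}

\begin{theorem}\label{thm:inj}
Let $E$ be a non-zero injective object of $\Mod_k^\eps(G)$. Then every $P_\sigma$ in this block is a subquotient of $E$.
\end{theorem}
\begin{proof}
Since $E$ contains a weight, some $P_\sigma$ maps non-trivially to $E$. By Prop. \ref{prop:all} and injectivity, $\Hom_G(P_\nu,E)\neq0$ for every $\nu$ with $\nu|_C=\eps$. Every non-zero polynomial in $\vartheta$ is injective on $P_\nu$. So $\Hom_G(P_\nu,E)$ is a non-zero divisible $k[\vartheta]$-module, and it has infinite dimension. By injectivity again, $\Hom_G(W,E)$ has infinite dimension for every non-zero pure $W$ in the block.

Choose a simple root $\alpha$ and a character $\mu$ with $\mu|_C=\eps$. Let $Z_n\subseteq P^\alpha_\mu$ be the chain from Prop. \ref{prop:chain}, with union $Z$. By Prop. \ref{prop:I}, the representation $V=\cI(P_\mu^\alpha)$ and its subrepresentations $V_n=\cI(Z_n)$ satisfy the hypotheses of Prop. \ref{prop:diag}. We obtain a map $V\to E$ with kernel contained in $\cI(Z)$. So $\cI(P^\alpha_\mu/Z)$ is a subquotient of $E$. By Prop. \ref{prop:chain}.b and \eqref{eq:sandwich}, so is some $P_\nu$. The theorem now follows from Prop. \ref{prop:all}.
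\end{proof}

\section{The stable localising subcategories for $\SL_2(\Qp)$}

\textbf{From now on $G=\SL_2(\Qp)$ and $\varpi=p$, where $p$ is any prime.} Then $G=G_\alpha$, and we use the functors $J^i$ and formula \eqref{eq:JP} from \S\ref{sec:J}.

\subsection{The curve $X$}\label{sec:curve}
Let $\Xi':=\Spec k[\Omega][\vartheta]$. It is a disjoint union of affine lines, one for each $\mu\in\hatOm$. We write its points as $x=(\mu,\frp)$, with $\frp$ a prime ideal of $k[\vartheta]$, and we put
\[ V_x:=P_\mu/\frp P_\mu. \]
Let $\eta_\mu$ be the generic point and $O_\mu$ the origin of the line indexed by $\mu$. Let $\Xi^\circ$ be the complement of the origins, and let $x\mapsto x^*$ be the involution of $\Xi^\circ$ given by
\[ (\mu,\vartheta)\longmapsto(\mu^{-1}\alpha^{-1},\vartheta^{-1}). \]

\begin{definition}
Let $X$ be the quotient of the topological space $\Xi'$ by the identifications $O_\mu\sim O_{\mu^{-1}}$ and $x\sim x^*$.
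\end{definition}

Up to the labelling of the characters, these are the identifications in \cite{AS3} \S4.5. So $X$ underlies $\Xi/\cR$ when $p\geq5$. When $p\leq3$ we have $\mu=\mu^{-1}$ and $\alpha=1$, so each line is folded onto a projective line by $\vartheta\mapsto\vartheta+\vartheta^{-1}$.

We identify a specialisation-closed subset $S$ of $X$ with its preimage in $\Xi'$. These preimages are exactly the specialisation-closed unions of equivalence classes. We let $\cL_S$ be the smallest localising subcategory which contains $V_x$ for all $x\in S$.

\subsection{The simple objects}
For $x=(\mu,\frp)\in\Xi^\circ$, let $\chi_x:T\to k(x)^\times$ be the character which extends $\mu$ and sends $t$ to the image of $\vartheta$. By Prop. \ref{prop:U}.a,
\[ P_\mu\otimes_{k[\vartheta]}k(x)\cong\Ind_{B^-}^G\chi_x, \]
and this is $V_x$ when $x$ is closed. Let $x_1$ be the point with $\chi_{x_1}=1$.

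\begin{lemma}\label{lem:ps}
Let $x\in\Xi^\circ$ be closed. If $x\neq x_1$, then $V_x$ is simple. The representation $V_{x_1}$ is a non-split extension with simple subobject $\triv$ and simple quotient $\St$.
\end{lemma}
\begin{proof}
Let $W$ be a non-zero subrepresentation. If $N$ acts trivially on $W$, then so does $G$, and this forces $x=x_1$ and $W=\triv$. Otherwise $W$ contains a non-zero function $(u-1)\phi$ with $u\in N$, which is supported on the big cell. After translating by a power of $t$ and passing to $N_0$-invariants, we find that $W$ contains $\phi_a$ for some $a\neq0$. By \eqref{eq:phi} it contains $\phi_b$ for all $b\in k(x)$, so $W=V_x$.
\end{proof}

For the origins we quote Breuil \cite{Bre} and Abdellatif \cite{Abd}. There are pairwise non-isomorphic, absolutely irreducible representations $\pi_0,\dots,\pi_{p-1}$ of $G$, defined over $\mathbb F_p$, which are not subquotients of principal series. The $K$-socle of $\pi_r$ is $\Sym^rk^2$. Let $\mathsf T$ be the Hecke operator of \cite{BL} on the compact induction of $\Sym^rk^2$ to $\GL_2(\Qp)$, with the central element $p$ acting trivially. Its cokernel is an irreducible supersingular representation, which restricts to $\pi_r\oplus\pi_{p-1-r}$. The two summands come from the even and the odd vertices of the tree, and conjugation by $\operatorname{diag}(1,p)$ exchanges them.

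If $\sigma_\mu=\Sym^rk^2$, then $1\leq r\leq p-1$, the even part of this compact induction is $P_\mu$, and $\vartheta=\mathsf T^2$. This gives an exact sequence
\begin{equation}\label{eq:ss}
0\to\pi_{p-1-r}\to V_{O_\mu}\to\pi_r\to0.
\end{equation}
Thus $V_{O_\mu}$ and $V_{O_\nu}$ have the same constituents if $\nu=\mu^{\pm1}$, and none in common otherwise.

By Lemma \ref{lem:uniform}.a, a non-zero subrepresentation of $P_\mu$ contains $g(\vartheta)P_\mu$ for some polynomial $g\neq0$. So every proper quotient of $P_\mu$ has finite length. A finitely generated representation has a finite filtration by quotients of representations $P_\sigma$. Using Prop. \ref{prop:U}.c, we see that it has a finite filtration whose factors are simple or isomorphic to some $P_\mu$. Hence $\Mod_k(G)$ is locally noetherian, and every simple object is a constituent of $V_x$ for some closed $x$.

We regard $J^i(V)$ as a module over $k[\Omega][h,h^{-1}]$, and hence as a sheaf on $\Xi^\circ$ with $\vartheta$ acting as $h$. Since $N_0\cong\bZ_p$, we have $J^2=0$ and $H^1(N_0,V)=V_{N_0}\otimes\alpha^{-1}$, where $h$ acts as $t$. So
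\begin{equation}\label{eq:jacquet}
J^1(V)=V_N\otimes\alpha^{-1}.
\end{equation}

\begin{lemma}\label{lem:sub}
Let $y=(\mu,\frp)\in\Xi^\circ$ and suppose that $J^0(V)_y\neq0$. Then $V$ contains a copy of $P_\mu$, or else $y$ is closed and $V$ contains a non-zero quotient of $V_y$.
\end{lemma}
\begin{proof}
Taking $T_1$-invariants, we find a $\mu$-eigenvector $v\in V^{N_0T_1}$ whose annihilator in $k[h]$ is contained in $\frp$. If this annihilator is zero, use Lemma \ref{lem:embed}.b. Otherwise a multiple of $v$ has annihilator $\frp$, and we use Lemma \ref{lem:embed}.a.
\end{proof}

\begin{lemma}\label{lem:supp}
\leavevmode
\begin{itemize}
\item[a)] For $x\in\Xi^\circ$, the supports of $J^0(V_x)$ and $J^1(V_x)$ are the closures of $x$ and $x^*$, respectively.
\item[b)] We have $J^0(\triv)=J^1(\St)=0$. The supports of $J^0(\St)$ and $J^1(\triv)$ are $\{x_1\}$ and $\{x_1^*\}$, respectively.
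\item[c)] We have $J^0(\pi_r)=J^1(\pi_r)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
For generic $x$ use \eqref{eq:JP}, noting that $(\sigma_\mu)_{N_0}=\mu^{-1}$. For closed $x$, the functions on the big cell form a $B$-subrepresentation of $V_x$ with $J^0=\chi_x$ and $J^1=0$. The quotient is $\chi_x^{-1}$, which has $J^0=0$ and $J^1=\chi_x^{-1}\alpha^{-1}$. This gives a), and also b).

If $J^0(\pi_r)\neq0$, then Lemma \ref{lem:sub} makes $\pi_r$ a quotient of a principal series. If $J^1(\pi_r)\neq0$, then the finitely generated $T$-representation $(\pi_r)_N$ has a simple quotient, so $\pi_r$ embeds in a principal series. Both are impossible.
\end{proof}

In particular, each simple object lies over a unique closed point of $X$. The finitely generated objects of $\cL_S$ are those which have a finite filtration by simple objects over $S$ and representations $P_\mu$ with $\eta_\mu\in S$. Indeed, these objects form a Serre subcategory, so \cite{AS3} Prop. 3.4.1 applies. From Lemma \ref{lem:supp} we obtain
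\begin{equation}\label{eq:supp}
J^0(V)_y=J^1(V)_y=0\qquad\text{for }V\text{ in }\cL_S\text{ and }y\in\Xi^\circ\setminus S.
\end{equation}
It follows that $V_x$ has no non-zero subobject in $\cL_S$ when $x\notin S$. So $S\mapsto\cL_S$ is injective.

\subsection{Stability}
Because $\Mod_k(G)$ is locally noetherian, $\Ext^1_G(W,-)$ commutes with filtered colimits for finitely generated $W$ (\cite{AS3} Lemma 3.7.2).

\begin{lemma}\label{lem:pas}
If $V,W\in\{\triv,\St,\pi_0,\dots,\pi_{p-1}\}$ lie over different points of $X$, then $\Ext_G^1(W,V)=0$.
\end{lemma}
\begin{proof}
By \cite{Pas3} Cor. 1.2, for every prime $p$, an absolutely irreducible supersingular representation of $\GL_2(\Qp)$ over a finite field has no non-split extension, in either order, with a different irreducible admissible representation.

The $\Ext$-group in the lemma commutes with extension of scalars from $\mathbb F_p$. So we may take $k$ to be finite, and enlarge it when needed. The representations $V$ and $W$ are summands of the restrictions of absolutely irreducible representations $\widetilde V$ and $\widetilde W$ of $\GL_2(\Qp)$. At least one of these is supersingular, and $\Hom_G(\widetilde W,\widetilde V)=0$.

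The group $\GL_2(\Qp)/G=\Qp^\times$ acts on $\Ext^1_G(\widetilde W,\widetilde V)$, and its squares act by scalars. So if this space is non-zero, it contains an eigenvector. After twisting $\widetilde W$ by a smooth character, we get a non-zero invariant class. The corresponding extension is isomorphic to each of its conjugates in a unique way, since $\Hom_G(\widetilde W,\widetilde V)=0$. It is therefore the restriction of a non-split smooth extension of $\GL_2(\Qp)$-representations. This contradicts the result quoted above.
\end{proof}

\begin{lemma}\label{lem:ext}
Suppose that $W\in\{\triv,\pi_0,\dots,\pi_{p-1}\}$ does not lie in $\cL_S$. Then $\Ext^1_G(W,V)=0$ for all $V$ in $\cL_S$.
\end{lemma}
\begin{proof}
We first show that $\Ext_G^1(W,V)=0$ for $V=\Ind_{B^-}^G\chi_x\cong\Ind_B^G\chi_x^{-1}$, where $x\in S\cap\Xi^\circ$ is closed or generic. Let $V'$ be an extension of $W$ by $V$. Since $J^0(W)=0$, formula \eqref{eq:jacquet} shows that
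\[ 0\to V_N\to V'_N\to W_N\to0 \]
is exact. Either $W_N=0$, or $W=\triv$ and $\chi_x\neq1$. In both cases $\Ext^1_T(W_N,\chi_x^{-1})=0$. So the canonical map $V_N\to\chi_x^{-1}$ extends to $V'_N$, and Frobenius reciprocity gives a retraction $V'\to V$.

Together with Lemma \ref{lem:pas}, this covers all simple $V$ in $\cL_S$. It remains to treat $V=P_\mu$ with $\eta_\mu\in S$, for which we borrow an idea from \cite{DEG1}. For each irreducible polynomial $g$, both $\Hom_G(W,-)$ and $\Ext^1_G(W,-)$ vanish on $P_\mu/g(\vartheta)P_\mu$. Hence $g(\vartheta)$ is bijective on $\Ext^1_G(W,P_\mu)$. So this group equals $\Ext_G^1(W,P_\mu\otimes_{k[\vartheta]}k(\vartheta))$, which is zero by the first paragraph.
\end{proof}

\begin{theorem}\label{thm:stable}
The localising subcategory $\cL_S$ is stable.
\end{theorem}
\begin{proof}
Suppose not. Then there is an essential extension $V\subsetneq V'$ in which $V$ is the largest subobject of $V'$ in $\cL_S$. After shrinking $V'$, we may assume that $W=V'/V$ is simple or isomorphic to some $P_\mu$. It does not lie in $\cL_S$.

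By Lemma \ref{lem:ext}, $W$ is neither $\triv$ nor any $\pi_r$. By Lemma \ref{lem:supp}, there is then a point $y=(\mu,\frp)$ of $\Xi^\circ\setminus S$ with $J^0(W)_y\neq0$. Since $J^1(V)_y=0$ by \eqref{eq:supp}, we get $J^0(V')_y\neq0$. By Lemma \ref{lem:sub}, $V'$ contains $P_\mu$, or else $y$ is closed and $V'$ contains a non-zero quotient of $V_y$. Neither $\eta_\mu$ nor $y$ lies in $S$, so this subrepresentation has no non-zero subobject in $\cL_S$. It therefore meets $V$ trivially, a contradiction.
\end{proof}

\subsection{The converse}

\begin{lemma}\label{lem:block}
Let $\cL$ be a stable localising subcategory and let $x\in\Xi'$ be closed. If $\cL$ contains one constituent of $V_x$, then it contains $V_x$.
\end{lemma}
\begin{proof}
Only $x_1$ and the origins need an argument. It suffices to find non-split extensions in both orders between the two constituents, when these are not isomorphic.

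For $x_1$, one such extension is $V_{x_1}$. For the other, $\Ext_G^1(\triv,\triv)=0$ because $G$ is perfect. So $\Ext^1_G(\triv,V_{x_1})=\Hom(B^-,k)\neq0$ injects into $\Ext^1_G(\triv,\St)$.

For $O_\mu$, suppose that $r\neq p-1-r$ in \eqref{eq:ss}. The middle term is generated by $\Sym^rk^2$, which is not contained in $\pi_{p-1-r}$. So \eqref{eq:ss} does not split. Its conjugate by $\operatorname{diag}(1,p)$ is a non-split extension in the other order.
\end{proof}

\begin{theorem}\label{thm:converse}
Every stable localising subcategory $\cL$ of $\Mod_k(G)$ is of the form $\cL_S$.
\end{theorem}
\begin{proof}
Let $S$ be the set of $x\in\Xi'$ such that $V_x$ lies in $\cL$. It is closed under specialisation. By \eqref{eq:ss}, $O_\mu\in S$ implies $O_{\mu^{-1}}\in S$.

Let $x\in S\cap\Xi^\circ$, and let $E$ be an injective hull of $V_x$. Then $E$ lies in $\cL$. Its restriction to $N_0$ is acyclic, so $J^0(E/V_x)$ surjects onto $J^1(V_x)$. By Lemma \ref{lem:supp}.a we get $J^0(E/V_x)_{x^*}\neq0$. Lemmas \ref{lem:sub} and \ref{lem:block} now show that $x^*\in S$.

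So $S$ is a specialisation-closed subset of $X$, and $\cL_S\subseteq\cL$. A finitely generated object of $\cL$ has a finite filtration by simple objects and representations $P_\mu$, all of which lie in $\cL$. The former lie in $\cL_S$ by Lemma \ref{lem:block}, and the latter by the definition of $S$. Hence $\cL=\cL_S$.
\end{proof}

\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\renewcommand{\thesection}{\Alph{section}}

\subsection{Two facts from linear algebra}
These lemmas allow us to treat all vectors of a finite dimensional subspace at once in Prop. \ref{prop:diag}, which matters when $k$ is uncountable.

\begin{lemma}\label{lem:finite}
Let $V'\subseteq V$ be an essential extension of $k[G]$-modules, and let $D\subseteq V$ be a finite dimensional subspace. There is a finite set $R\subseteq k[G]$ such that for each non-zero $b\in D$, some $\rho\in R$ satisfies $0\neq\rho b\in V'$.
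\end{lemma}
\begin{proof}
We use induction on $\dim D+\dim(D+V')/V'$. If $D\subseteq V'$, take $R=\{1\}$. Otherwise choose $b\in D\setminus V'$ and $\rho\in k[G]$ with $0\neq\rho b\in V'$. The induction hypothesis applies to $D\cap\ker\rho$ and to $\rho D$, and gives sets $R_1$ and $R_2$. Take $R=R_1\cup R_2\rho$.
\end{proof}

\begin{lemma}[Amitsur, \cite{Ami} Lemma 1]\label{lem:amitsur}
Let $A_1,\dots,A_n:U\to E$ be linear maps between vector spaces over any field, no non-trivial linear combination of which has finite rank. For every finite dimensional subspace $E_0\subseteq E$, there is a $u\in U$ such that $A_1u,\dots,A_nu$ are linearly independent modulo $E_0$.
\end{lemma}

\end{document}
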